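\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

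\title{Mean Curvature Flow and Pinning for the Ginzburg--Landau\\ Gradient Flow on Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient flow of the graph Ginzburg--Landau functional on $n$ random points in dimension $d\ge2$, when a single length $\eps_n$ is both the connection radius and the width of the interface.
We prove that it converges almost surely, past singularities, to the weighted anisotropic mean curvature flow of the $\Gamma$-limit, provided $\eps_n\ge n^{-\gamma}$ with $\gamma<\min\{\frac2{d+5},\frac1d\}$.
For $d\ge5$ this reaches the exponent of graph connectivity, far below the scale at which the graph Laplacian is pointwise consistent.
The planar exponent $\frac27$ is optimal too: for $\eps_n=n^{-\gamma}$ with $\frac27<\gamma<\frac12$ the energies converge, but interfaces are pinned for all time.
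\end{abstract}

\section{Introduction}

The consistency of a graph-based labelling method is usually studied through the minimisers of its objective. What one computes, however, is a trajectory of gradient descent. For the Ginzburg--Landau method of Bertozzi and Flenner \cite{BF}, Cristoferi and Thorpe \cite{CT} showed that the objective $\Gamma$-converges to a weighted anisotropic perimeter, essentially as soon as the graph is connected. They left open the convergence of the gradient flows.

$\Gamma$-convergence cannot decide this question. On a random graph the energy may have many local minima which disappear in the limit but still trap the flow. Moreover, the force exerted by curvature on the interface is of order $\eps$, whereas the sampling error at a vertex is of order $(n\eps^d)^{-1/2}$. Treating that error as a perturbation requires $n\eps^{d+2}\gg\log n$, the condition for pointwise consistency of the graph Laplacian \cite{HAL}.

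We show that the flow is consistent well beyond this condition, in every dimension. In dimension five and higher it suffices that the degree of the graph grows like an arbitrarily small power of $n$. In the plane we locate the exponent at which consistency is lost, and it lies strictly inside the range of $\Gamma$-convergence.

The two models are defined in Sections~\ref{sec:fin} and~\ref{sec:inf}, the results are stated in Section~\ref{sec:main}, and earlier work is discussed in Section~\ref{sec:rel}. Section~\ref{sec:back} collects background material, and Section~\ref{sec:lin} contains estimates for the linearised non-local equation. Convergence is proved in Section~\ref{sec:conv} and pinning in Section~\ref{sec:pin}.

\subsection{Finite Data Model}\label{sec:fin}

Let $x_1,x_2,\dots$ be independent points of the torus $\T^d=\R^d/\mathbb Z^d$ with density $\rho$, and let $X_n=\{x_i\}_{i=1}^n$. Given a kernel $\eta$ and $\eps=\eps_n\to0$, set $W_{ij}=\eps^{-d}\eta((x_i-x_j)/\eps)$. The functional of \cite{CT} with exponent two is
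\[
\cG_n(u)=\frac1{\eps n^2}\sum_{i,j=1}^nW_{ij}|u(x_i)-u(x_j)|^2+\frac1{\eps n}\sum_{i=1}^nV(u(x_i)).
\]

\begin{mydef}
The \emph{graph flow} is the gradient flow of $\cG_n$ for the inner product $\frac\eps n\sum_iu(x_i)v(x_i)$:
\begin{equation}\label{eq:flow}
\eps^2\partial_tu(x_i)+\frac4n\sum_{j=1}^nW_{ij}\big(u(x_i)-u(x_j)\big)+V'(u(x_i))=0 .
\end{equation}
\end{mydef}

We only consider solutions with values in $[-1,1]$, an interval which the flow preserves.

\subsection{Infinite Data Model}\label{sec:inf}

For $x\in\T^d$ and $p\in\R^d\setminus\{0\}$ let
\[
\sigma(x,p)=\min\Big\{\rho(x)\int_\R\int_{\R^d}\eta(h)|q(z+h\cdot p)-q(z)|^2\,\dd h\,\dd z+\int_\R V(q)\,\dd z\ :\ q(\pm\infty)=\pm1\Big\},
\]
and let $I(x,p)=\int_\R|q'|^2\,\dd z$, where $q$ is the minimiser. These functions are homogeneous in $p$ of degree $1$ and $-1$. The $\Gamma$-limit of $\cG_n$ found in \cite{CT} is the integral of $\rho\,\sigma(x,\nu)$ over the interface between the phases, $\nu$ being its normal.

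\begin{mydef}
The \emph{continuum flow} starting from $\phi_0\in C(\T^d)$ is the viscosity solution of
\begin{equation}\label{eq:mcf}
I(x,\nabla\phi)\,\partial_t\phi=\frac1\rho\dv\big(\rho\,\nabla_p\sigma(x,\nabla\phi)\big),\qquad\phi(\cdot,0)=\phi_0 .
\end{equation}
\end{mydef}

Each level set of $\phi$ follows the gradient flow of the $\Gamma$-limit, for the $L^2$ norm of the normal velocity with weight $\rho I$. If $\rho$ is constant and $\eta$ is radial, this is mean curvature flow up to a constant rescaling of time.

\subsection{Main Results}\label{sec:main}

We assume the following throughout.
\begin{itemize}
\item[(A)] $\rho$ is smooth and positive.
\item[(B)] $V$ is smooth, even and non-negative, $V(\pm1)=0$, $V''(0)<0<V''(1)$, and $V'<0$ on $(0,1)$.
\item[(C1)] $\eta\in C_c^\infty(\R^d)$ is even and non-negative, and $\eta(0)>0$.
\item[(C2)] $4\rho(x)\int\eta+V''(s)>0$ for all $x\in\T^d$ and $s\in[-1,1]$.
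\item[(D)] $u_n$ solves \eqref{eq:flow}, and $\liminf_n\min_{K\cap X_n}(\pm u_n(\cdot,0))>0$ for each compact $K\subset\{\pm\phi_0>0\}$.
\end{itemize}
Assumption (C2) makes the optimal profile smooth; without it the profile may jump \cite{BFRW}. For $V(s)=(s^2-1)^2$ it reads $\rho\int\eta>1$. Assumption (D) allows hard labels $u_n(\cdot,0)=\sign\phi_0$. Set
\[
\gamma_d=\min\Big\{\frac2{d+5},\frac1d\Big\},\qquad\text{so that}\quad\gamma_2=\frac27,\quad\gamma_3=\frac14,\quad\gamma_4=\frac29,\quad\gamma_d=\frac1d\ \ (d\ge5).
\]

\begin{theorem}[Convergence]\label{thm:conv}
Let $d\ge2$, and let $\eps_n\to0$ satisfy $\eps_n\ge n^{-\gamma}$ for some $\gamma<\gamma_d$. Then, with probability one, $u_n\to\pm1$ uniformly on compact subsets of $\{(x,t):t>0,\ \pm\phi(x,t)>0\}$.
\end{theorem}

In particular $u_n(\cdot,t)\to\sign\phi(\cdot,t)$ in the $TL^1$ topology of \cite{GTS} at every $t>0$ at which $\{\phi(\cdot,t)=0\}$ has measure zero.

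\begin{theorem}[Pinning]\label{thm:pin}
Let $d=2$, $\rho\equiv1$, and let $\eta$ be radial. Assume $n^{-\gamma'}\le\eps_n\le n^{-\gamma}$ with $\frac27<\gamma\le\gamma'<\frac12$. Then, with probability one, $u_n\to\pm1$ uniformly on $K\times[t_0,\infty)$, for every compact $K\subset\{\pm\phi_0>0\}$ and every $t_0>0$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:pin} shows that $\gamma_2$ is optimal. So is $\gamma_d$ for $d\ge5$: if $\eps_n=n^{-\gamma}$ with $\gamma>1/d$, then all but a vanishing fraction of the vertices are isolated, and an isolated vertex with label $\pm1$ never changes. We expect that $\gamma_3$ and $\gamma_4$ are optimal, but we do not prove it. We do not treat the endpoint $\gamma=\gamma_d$.
\end{remark}

The exponent is explained by a heuristic going back to Larkin \cite{LO}. Measure lengths in units of $\eps$ and put $\delta=(n\eps^d)^{-1/2}$. On a patch of interface of diameter $L$ the sampling error averages to a force $\delta L^{-(d-1)/2}$, which bends the patch by $\delta L^{(5-d)/2}$. Curvature moves the interface by one unit in the time that diffusion needs to cover $L=\eps^{-1/2}$. The randomness should thus be negligible when $\delta\eps^{-(5-d)_+/4}\ll1$, that is, when $n\eps^{1/\gamma_d}\gg1$.

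The difficulty is that $\delta$ may exceed $\eps$ by any power of $n$, so the sampling error has to be corrected to arbitrarily high order. The proof has three parts.
\begin{itemize}
\item[(i)] We expand a flat front in powers of the noise. Every inversion of the linearised operator could cost a factor $L^2$. Two exact identities prevent this. The derivative of the front with respect to its position puts the linearised equation in divergence form, which controls the fluctuations. The mean energy of the front does not depend on its position, which controls the means (Proposition~\ref{prop:cell}).
\item[(ii)] Using the same divergence form, we bend the corrected fronts into moving barriers of size $L$. The comparison principle then gives Theorem~\ref{thm:conv}.
\item[(iii)] In the plane a stationary barrier solves a second order differential inequality with random forcing. Choosing repeatedly the better of two continuations creates a drift that opposes curvature.
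\end{itemize}

\subsection{Related Works}\label{sec:rel}

The relation between the graph flow and mean curvature flow, and freezing on a fixed graph, were discussed by van Gennip, Guillen, Osting and Bertozzi \cite{GGOB}. Giga, van Gennip and Okamoto \cite{GGO} obtained the continuum limit on a one-dimensional grid at fixed interface width. Zhang, Scott and Du \cite{ZSD} treated graphon limits. The closest result on point clouds is due to Laux and Lelmi \cite{LL}, who proved that the MBO scheme converges to weighted mean curvature flow for time steps larger than a negative power of $\log n$. We know of no earlier result that reaches the range of Theorem~\ref{thm:conv}.

Without randomness, the sharp interface limit of non-local equations is due to De Masi, Orlandi, Presutti and Triolo \cite{DOPT} and to Katsoulakis and Souganidis \cite{KS}; see also \cite{BS}. Bellettini, Butt\`a and Presutti \cite{BBP} identified the limiting coefficients with derivatives of the surface tension, and Lemma~\ref{lem:var} is an identity of that kind. Weighted flows arising from local energies are studied in \cite{GMS}.

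Pinning by stationary barriers was proved for random obstacles in \cite{DDS} and for periodic diffuse interfaces in \cite{FM}; see \cite{FI} for recent work on depinning. Dondl, Jesenko and Scheutzow \cite{DJS} built barriers in a planar medium with zero mean by optimising a path locally, an idea that we adapt in Section~\ref{sec:pin}.

We bound fluctuations through the sensitivity to local resampling, as in quantitative homogenisation \cite{GO}. Combining this with a separate estimate of the mean, inductively in the order of an expansion, follows the strategy of Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} for singular stochastic equations. Our use of barriers is a form of Evans' perturbed test function method \cite{Ev}.

\section{Background}\label{sec:back}

\subsection{Notation}

Write $D=d-1$, $x=(x',z)\in\R^D\times\R$, $J=4\eta$, $N=n\eps^d$ and $\delta=N^{-1/2}$. In both theorems $N\ge n^c$ for some $c>0$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-M})$ for every $M$. Almost surely, it then holds for all large $n$.

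The symbol $\lesssim$ allows a constant times a power of $|\log\eps|$. Given a length $2\le L\le\eps^{-C}$, put $m=L^{-2}$ and
\[
b_\ell(x')=\ell^{-D}(1+|x'|/\ell)^{-D-1},\qquad K_j=\sum_{\ell\ \mathrm{dyadic},\ 1\le\ell\le L}\ell^{2-j}b_\ell\quad(j=0,1,2).
\]
Since $b_\ell*b_{\ell'}$ is comparable to $b_{\max\{\ell,\ell'\}}$, we have $K_2\le K_1\le K_0$ and
\begin{equation}\label{eq:K}
\begin{gathered}
K_2*K_j\lesssim K_j,\qquad K_1*K_1\lesssim K_0,\qquad mK_0*K_j\lesssim K_j,\\
\|K_j\|_{L^1}\lesssim L^{2-j},\qquad\|K_0\|_{L^2}+\|K_0\|_{L^\infty}\lesssim L^{(4-D)_+/2}.
\end{gathered}
\end{equation}
A \emph{majorant} is a function of $x'$ comparable to a constant or to a positive combination of translates of the $b_\ell$.

\begin{mydef}
Let $f$ be a random smooth function of $x$ and of finitely many parameters in a compact set, and let $H$ be a majorant. We write $f\prec H$ if, for every $r\in\mathbb N$ and every derivative $\partial$ of order at most $r$ in $x$ and the parameters,
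\[
\|\partial f(x)\|_{L^r(\bbP)}\lesssim e^{|z|/r}H(x'),
\]
with constants depending on $r$. If $H$ contains a factor $e^{-c|\cdot|}$, then $c>0$ may also depend on $r$. For a random distribution $T$ on $\R^D$, $T\prec H$ means that $\chi*T\prec H$ for every Schwartz function $\chi$.
\end{mydef}

By H\"older's and Minkowski's inequalities, $\prec$ is compatible with products and with convolution by deterministic kernels. By Sobolev's embedding on unit cubes, we may move inside the $L^r(\bbP)$ norm the suprema over parameters, over unit balls in $x'$, and over $z$ with the weight $e^{-|z|/r}$.

We write $f=O_*(H)$ if, for every $\beta>0$, $|f|\le\eps^{-\beta}H$ w.o.p.\ on the region under consideration. Suppose $\eps\le n^{-c}$. By Markov's inequality and a union bound, $f\prec H$ then implies that $f$ and its derivatives are $O_*(H)$ on $\{|x'|\le n,\ |z|\le C|\log\eps|\}$.

\subsection{Blow-up and comparison}

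A Poisson variable with mean $n$ equals $n$ with probability at least $cn^{-1/2}$. It is therefore enough to prove each w.o.p.\ statement for a Poisson sample of intensity $n\rho$.

Extend $\rho$ periodically and let $\Psi$ be the inverse of $x\mapsto(\int_0^{x^1}\rho(t,x^2,\dots,x^d)\,\dd t,x^2,\dots,x^d)$. In the coordinate $\xi=\Psi^{-1}(x)$ the sample has constant intensity. Given $\xi_0$ and a rotation $O$, we introduce \emph{microscopic coordinates}, in which $x$ stands for the point $\Psi(\xi_0+\eps Ox)$ and time is measured in units of $\eps^2$. Inside any ball of $\T^d$ of radius $1/4$ the sample then agrees with a Poisson process of intensity $N$ on $\R^d$. Let $\mu$ give mass $1/N$ to each point of that process, and write
\[
\mu=\dd x+\zeta .
\]
The flow becomes $\partial_tu+\cF^\eps(u)=0$, where
\[
\cF^\eps(u)(x)=\int J^\eps(x,y)\big(u(x)-u(y)\big)\mu(\dd y)+V'(u(x)).
\]
Put $J_\alpha(h)=J(\alpha h)$ and $\alpha(x)=\nabla\Psi(\xi_0+\eps Ox)O$. The kernel $J^\eps$ has bounded range, and
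\begin{equation}\label{eq:Jeps}
J^\eps(x,x+h)=J_{\alpha(x)}(h)+\tfrac12\partial_hJ_{\alpha(x)}(h)+O(\eps^2),
\end{equation}
where $\partial_h=h\cdot\nabla_x$ acts on $\alpha(x)$ only. We write $\cF_\alpha$ for the same operator with the kernel $J_\alpha(x-y)$ and constant $\alpha$. The matrices $\alpha$ range over a compact set on which, by (C2), $\int J_\alpha+V''>0$ on $[-1,1]$.

For each ball $B$ of fixed radius there is a random variable $Z_B$ such that
\begin{equation}\label{eq:noise}
\Big|\int F\,\dd\zeta\Big|\le Z_B\|F\|_{C^{d+1}}\quad\text{for all }F\in C_c^\infty(B),\qquad\|Z_B\|_{L^r(\bbP)}\le C_r\delta .
\end{equation}
To see this, expand $F$ in a Fourier series and apply Rosenthal's inequality to each mode. The same bound holds for the restriction of $\zeta$ to a cube. Note that $F$ may depend on $\zeta$. In particular, $\mu$ has bounded mass on unit balls in $\{|x|\le n\}$ w.o.p.

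The system \eqref{eq:flow} is cooperative, so it has a comparison principle. If $\partial_tB+\cF^\eps(B)\le0$ on a set of vertices, and $B\le u$ initially and on the neighbours of that set, then $B\le u$ on the set.

\begin{lemma}\label{lem:gen}
Let $G\subset\T^d$ be open, $K\subset G$ compact, $0<a<1$ and $M>0$. There are $c,C>0$ such that, w.o.p., every solution of \eqref{eq:flow} with $u(\cdot,0)\ge a$ on $G$ satisfies on $K$
\[
u\ge a/2\quad\text{for }0\le t\le c\eps,\qquad u\ge1-\eps^M\quad\text{for }C\eps^2|\log\eps|\le t\le c\eps .
\]
\end{lemma}

\begin{proof}
We may assume that $V''$ is bounded. Let $b'=-V'(b)$, $b(0)=a$, so that $b$ increases to $1$ exponentially fast. The degrees $\frac1n\sum_jW_{ij}$ are bounded w.o.p. Hence, for large $C_1$, the function
$b(t/\eps^2)-2\exp\big(C_1t/\eps^2-\dist(x,G^c)/\eps\big)$
is a subsolution, and it lies below $u$ at $t=0$. On $K$ its second term is exponentially small in $1/\eps$ for $t\le c\eps$.
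\end{proof}

\subsection{The optimal profile}

Let $\tilde\sigma(\alpha,p)$ be defined like $\sigma(x,p)$, with $\rho(x)\eta$ replaced by $\frac14J_\alpha$. The minimum is attained by an increasing function $q=q(\cdot\,;\alpha,p)$, see \cite{AB}, which solves
\begin{equation}\label{eq:prof}
\int J_\alpha(h)\big(q(z)-q(z+h\cdot p)\big)\dd h+V'(q(z))=0 .
\end{equation}
By (C2) it is smooth. Up to translation it is the only continuous solution with values in $[-1,1]$ and limits $\pm1$, see \cite{BFRW,Chen}, and we take it to be odd.

For $\alpha=\nabla\Psi$, a change of variables gives $\tilde\sigma(\alpha,p)=\sigma(x,\alpha^{-T}p)$, with the same profile. Hence, in the coordinate $\xi$, equation \eqref{eq:mcf} reads
\begin{equation}\label{eq:mcf2}
I\,\partial_t\phi=\dv_\xi\big[\nabla_p\tilde\sigma(\nabla\Psi,\nabla_\xi\phi)\big].
\end{equation}

\begin{lemma}\label{lem:prof}
We have $q'>0$, $q'(z+h)\le Cq'(z)$ for $|h|\le1$, and $|q^{(k)}|\le C_kq'$ for $k\ge1$. Moreover $q'$ is comparable to $1-|q|$, and $ce^{-C|z|}\le q'\le Ce^{-c|z|}$.
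\end{lemma}

\begin{proof}
Let $j$ be the image of $J_\alpha$ under $h\mapsto h\cdot p$; it is positive near $0$. Differentiating \eqref{eq:prof} gives $(\int J_\alpha+V''(q))q'=j*q'$, so $q'$ is comparable to $j*q'$, and hence to $j^{*k}*q'$ for each $k$. For large $k$ we have $j^{*k}\ge cj(\cdot+h)$ for all $|h|\le1$. This proves the first two claims, and further differentiation proves the third. The second claim gives $q'\le C(1-|q|)$. Equation \eqref{eq:prof} gives $|V'(q)|\le Cq'$, hence $1-|q|\le Cq'$. The exponential bounds follow.
\end{proof}

\subsection{Level set flow}\label{sec:ls}

Write \eqref{eq:mcf} as $\partial_t\phi=\cH(x,\nabla\phi,\nabla^2\phi)$. The coefficients are smooth for $p\ne0$ by Lemma~\ref{lem:spec} below. The function $\sigma(x,\cdot)$ is convex, because the $\Gamma$-limit in \cite{AB2} is lower semicontinuous. Thus $\cH$ is geometric and degenerate elliptic, and $|\cH|\le C(|\nabla\phi|+|\nabla^2\phi|)$. We use the following facts \cite{GGIS,BSS,Giga}.

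There is a unique continuous viscosity solution, and continuous non-decreasing functions of it are solutions. A bounded lower semicontinuous supersolution that lies above a continuous solution at $t=0$ does so for all $t$. Finally, to verify the supersolution property it suffices to consider test functions $\varphi$ that satisfy, at the contact point, either $\nabla\varphi\ne0$ or $\nabla\varphi=0=\nabla^2\varphi$. In the second case the required inequality is $\partial_t\varphi\ge0$; see \cite{BG,Giga}.

\section{Estimates for the Non-Local Continuum Model}\label{sec:lin}

Unless stated otherwise $q=q(z;\alpha,e_d)$ and $I=\int q'^2$. The matrix $\alpha$ may be one of the parameters in the relation $\prec$. Define
\[
\cL\psi=\int J_\alpha(x-y)\big(\psi(x)-\psi(y)\big)\dd y+V''(q)\psi,\qquad\cA\psi=\frac{\cL(q'\psi)}{q'},\qquad\Pi g=\int_\R g\,q'^2\,\dd z .
\]
Since $\cL q'=0$, we have $q'\cA\psi=\int J_\alpha(x-y)q'(y_d)(\psi(x)-\psi(y))\dd y$.

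\subsection{The linearised operator}

After a Fourier transform in $x'$, $\cL$ becomes
\[
\cL(k)f=\mathfrak c f-\int J_\alpha(h)e^{ik\cdot h'}f(z+h_d)\,\dd h,\qquad\mathfrak c=\int J_\alpha+V''(q).
\]
Fix $0<b<1$ and $r\in\mathbb N$. Let $Y$ be the space of $C^r$ functions of $z$ whose derivatives of order at most $r$ are $O(q'^{\,b})$.

\begin{lemma}\label{lem:spec}
\begin{itemize}
\item[(i)] For $k\in\R^D$ and $m\ge0$, $\cL(k)+m$ is invertible on $Y$ unless $k=0$ and $m=0$. The operator $\cL(0)$ has kernel spanned by $q'$, and its range is the orthogonal complement of $q'$ in $Y$.
\item[(ii)] The profile is smooth in $(z,\alpha,p)$, and each derivative $\partial q$ of positive order satisfies $\partial q/q'\prec1$.
\item[(iii)] For small $k$ and $m$,
\begin{equation}\label{eq:split}
(\cL(k)+m)^{-1}=\frac{e_k\otimes e_k^*}{\lambda(k)+m}+R(k,m).
\end{equation}
Here $e_k\in Y$, $e_k^*\in Y^*$, $\lambda$ and $R$ are smooth in $(k,\alpha)$, uniformly in $m$. Moreover $e_0=q'$, $e_0^*=I^{-1}\langle q',\cdot\rangle$, and $c|k|^2\le\lambda(k)\le C|k|^2$.
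\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove (i) for $r=0$, since $J_\alpha$ is smooth. By H\"older's inequality and $\cL q'=0$,
\[
\frac1{\mathfrak c}\int J_\alpha(h)q'(z+h_d)^b\,\dd h\le\Big(\frac{\int J_\alpha}{\mathfrak c}\Big)^{1-b}q'(z)^b .
\]
The factor on the right tends to a limit smaller than $1$ as $|z|\to\infty$. So $(\mathfrak c+m)^{-1}(\cL(k)+m)$ is the identity minus a strict contraction minus a compact operator, and it is Fredholm of index zero. The space $Y$ is contained in $L^2$, where $\cL(k)$ is self-adjoint. For $f=q'g$,
\[
\langle f,\cL(k)f\rangle=\frac12\iint J_\alpha(h)q'(z)q'(z+h_d)\big|g(z)-e^{ik\cdot h'}g(z+h_d)\big|^2\dd h\,\dd z\ge c\min\{|k|^2,1\}\|f\|_{L^2}^2 .
\]
For the inequality, integrate first over small $h'$ and use Lemma~\ref{lem:prof}. When $k=0$ the form vanishes only for constant $g$. This proves (i), and shows that $0$ is an isolated, algebraically simple eigenvalue of $\cL(0)$.

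As $q'$ is even, $\cL(0)$ is invertible on the odd functions in $Y$. The same holds for any $p$. The implicit function theorem gives solutions of \eqref{eq:prof} that depend smoothly on $(\alpha,p)$ in $q+Y$. They take values in $[-1,1]$ by the maximum principle, so they are the optimal profiles. Since $b<1$ and $r$ are arbitrary, (ii) follows. Statement (iii) is perturbation theory for a simple eigenvalue, and the lower bound on $\lambda$ comes from the last display.
\end{proof}

\begin{lemma}\label{lem:res}
Let $g\prec H_1$, and suppose that $\Pi g=T_0+\dv T_1$ with $T_0\prec H_0$ and $T_1\prec H_1$. Then $\psi=(\cA+m)^{-1}g$ satisfies
\[
\psi\prec K_0*H_0+K_1*H_1,\qquad\nabla\psi\prec K_1*H_0+K_2*H_1 ,
\]
where $\nabla$ is the gradient in all $d$ variables.
\end{lemma}

\begin{proof}
Say that a symbol, with values in a Banach space and compact support in $k$, has \emph{type $j$} if its derivatives of order $a$ in $k$, and of any order in $\alpha$, are $O((|k|+1/L)^{j-2-a})$. Decompose it into pieces supported in $|k|\sim1/\ell$ and in $|k|\le C/L$. Integration by parts bounds the kernel of each piece by $C\ell^{2-j}b_\ell$. So the full kernel and its derivatives are bounded by $CK_j$.

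We apply this to $q'\psi=(\cL+m)^{-1}(q'g)$, with $b$ close to $1$ and $r$ large. Remove from the symbol the first term of \eqref{eq:split}, cut off to small $k$. What remains is $(\mathfrak c+m)^{-1}$ plus a Schwartz function of $k$, and its contribution to $\psi$ is $\prec H_1$. The removed term contributes
\[
\frac{e_k/q'}{\lambda(k)+m}\Big(I^{-1}\widehat{T_0}+I^{-1}ik\cdot\widehat{T_1}+(e_k^*-e_0^*)(q'\widehat g)\Big).
\]
For every $\alpha$, the function $\lambda$ vanishes to second order at $k=0$. Hence the three multipliers have types $0$, $1$ and $1$. The cut-off may be written as a product of two cut-offs, one of which smooths the distributions $T_0$ and $T_1$. Finally $e_k/q'=1+O(k)$, so a derivative in $z$, like a derivative in $x'$, raises each type by one.
\end{proof}

\subsection{Perturbations in divergence form}

We use formal series $F=\sum_{j\ge0}F_j$, where $F_j$ has degree $j$ and $\zeta$ has degree one. Products and compositions with smooth functions are expanded and regrouped by degree. No convergence is claimed, and every identity stands for a sequence of identities between finite sums.

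\begin{lemma}\label{lem:div}
Let $\delta\le\vartheta\le1$, and let $\mu=\dd x+\zeta$, where $\zeta$ is any random signed measure satisfying \eqref{eq:noise}. Let $w$ and $f$ be formal series with $w_0=q'$, $w_j/q'\prec\vartheta^j$ and $f_j\prec\vartheta^jH$ for $j\le k$. Then the formal solution of
\begin{equation}\label{eq:div}
\int J_\alpha(x-y)w(y)\big(\psi(x)-\psi(y)\big)\mu(\dd y)+mq'\psi=q'f
\end{equation}
satisfies $\psi_j\prec\vartheta^jK_0*H$ and $\nabla\psi_j\prec\vartheta^jK_1*H$ for $j\le k$.
\end{lemma}

\begin{proof}
Assume the claim below degree $j$. In degree $j$, equation \eqref{eq:div} reads $(\cA+m)\psi_j=g_j$. Here $g_j-f_j$ is a sum of terms that contain a difference of some $\psi_i$ with $i<j$. By \eqref{eq:noise} and Lemma~\ref{lem:prof}, $g_j\prec\vartheta^jK_1*H$.

To estimate $\Pi g_j$, multiply \eqref{eq:div} by $\chi(x')w(x)$, where $\chi$ is a test function, and integrate against $\mu$. By symmetry,
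\[
\frac12\iint J_\alpha(x-y)w(x)w(y)\big(\psi(x)-\psi(y)\big)\big(\chi(x')-\chi(y')\big)\mu(\dd x)\mu(\dd y)=\int\chi\,q'w\,(f-m\psi)\,\dd\mu .
\]
All integrands decay exponentially in $z$. Take the part of degree $j$ and move the terms containing $\psi_j$ to the left. They add up to $\int\chi q'^2(\cA+m)\psi_j\,\dd x=\int\chi\,\Pi g_j$. The other terms from the right-hand side define a distribution $T_0\prec\vartheta^j(H+mK_0*H)$. In the other terms from the left-hand side, write $\chi(x')-\chi(y')$ as the integral of $\nabla\chi$ along a segment. They take the form $\dv T_1$ with $T_1\prec\vartheta^jK_1*H$. Lemma~\ref{lem:res} and \eqref{eq:K} give the claim in degree $j$.
\end{proof}

\subsection{The first variation}

Let $\alpha(x)$ and $p(x)$ be smooth fields, and let $\partial_h=h\cdot\nabla_x$ act on them only. Write $q=q(\cdot\,;\alpha(x),p(x))$ and $F^+=F(z+h\cdot p)$, and define
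\begin{equation}\label{eq:R}
\cR(z)=\int\Big[\tfrac12(\partial_hJ_\alpha)(q-q^+)-\tfrac12J_\alpha\,(h\cdot\partial_hp)\,q'^+-J_\alpha\,(\partial_hq)^+\Big]\dd h .
\end{equation}

\begin{lemma}\label{lem:var}
We have $\int q'\cR\,\dd z=-\dv_x\big[\nabla_p\tilde\sigma(\alpha(x),p(x))\big]$.
\end{lemma}

\begin{proof}
Since $q$ is a critical point, $\nabla_p\tilde\sigma=\frac12\iint J_\alpha h(q^+-q)q'^+$. The substitution $(z,h)\mapsto(z+h\cdot p,-h)$ turns this into $\frac12\iint J_\alpha h(q^+-q)q'$. Its divergence is
\[
\frac12\iint\Big[(\partial_hJ_\alpha)(q^+-q)q'+J_\alpha(h\cdot\partial_hp)q'^+q'+J_\alpha(\partial_hq)^+q'-J_\alpha(\partial_hq)q'+J_\alpha(q^+-q)\partial_hq'\Big].
\]
The fourth term is odd in $h$. After an integration by parts in $z$ and the same substitution, the fifth equals the third.
\end{proof}

\section{Convergence of the Graph Flow}\label{sec:conv}

\subsection{The cell problem}

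Let $q_s(x)=q(z+s)$. Define the formal series $U(x;s,\alpha)=\sum_kU_k$, with $U_0=q_s$, by
\begin{equation}\label{eq:cell}
\cF_\alpha(U)+m(U-q_s)=0 .
\end{equation}
Each $U_k$ is a homogeneous polynomial of degree $k$ in $\zeta$, obtained from the previous ones by inverting $\cL+m$. For the estimates we translate $z$ by $s$. This turns $q_s$ into $q$ and $\zeta$ into a translate of itself, so derivatives in $s$ fall on the test function in \eqref{eq:noise}. Section~\ref{sec:lin} therefore applies with $s\in[-1,1]$ as a further parameter.

\begin{proposition}\label{prop:cell}
Suppose that $\theta:=\delta L^{(4-D)_+/2}\le1$. Then $U_k/q_s'\prec\theta^k$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Let $\zeta'$ be an independent copy of $\zeta$. For a unit lattice cube $Q$ with centre $(x_Q',z_Q)$ and for $\tau\in[0,1]$, put $\dot\zeta=\mathbf 1_Q(\zeta'-\zeta)$ and $\zeta^{Q,\tau}=\zeta+\tau\dot\zeta$. We prove the bound by induction on $k$ for all the noises $\zeta^{Q,\tau}$, uniformly in $Q$ and $\tau$. Assume it below degree $k$. Then \eqref{eq:cell} gives
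\begin{equation}\label{eq:rec}
(\cL+m)U_k=q_s'g_k,\qquad g_k\prec\theta^k .
\end{equation}
By Lemma~\ref{lem:res}, $U_k/q'_s\prec L^2\theta^k$. This crude bound justifies the expectations and derivatives below.

\emph{Step 1. Sensitivity.} Let $w=\partial_sU$, and let $\cL_U$ be the linearisation of $\cF_\alpha$ at $U$. Differentiating \eqref{eq:cell} in $s$ gives $(\cL_U+m)w=mq_s'$. Consequently, for any $\psi$,
\[
(\cL_U+m)(w\psi)=\int J_\alpha(x-y)w(y)\big(\psi(x)-\psi(y)\big)\mu(\dd y)+mq_s'\psi .
\]
Differentiating \eqref{eq:cell} in $\tau$, we find that $\partial_\tau U=w\psi$, where $\psi$ solves \eqref{eq:div} with
\[
q_s'f=-\int J_\alpha(x-y)\big(U(x)-U(y)\big)\dot\zeta(\dd y).
\]
In $f$ and $\psi$ we do not count the factor $\dot\zeta$ in the degree. The function $f_j$ is supported near $Q$, so for $j<k$ the induction hypothesis gives $f_j\prec\delta\theta^je^{-c|z_Q|}b_1(x'-x_Q')$. Now $\partial_\tau U_k=\sum_{i+j=k-1}w_i\psi_j$, and Lemma~\ref{lem:div} yields
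\begin{equation}\label{eq:sens}
\partial_\tau U_k/q_s'\prec\delta\theta^{k-1}e^{-c|z_Q|}K_0(x'-x_Q').
\end{equation}

\emph{Step 2. Fluctuations.} Let $F$ be a function of $\zeta$, and let $F^Q$ be its value at $\zeta^{Q,1}$. The inequalities of Burkholder and Minkowski, applied to the martingale that reveals one cube at a time, give
\[
\|F-\E F\|_{L^r(\bbP)}^2\le C_r\sum_Q\|F-F^Q\|_{L^r(\bbP)}^2\qquad(r\ge2).
\]
Apply this to $U_k(x)/q_s'$ and its derivatives. By \eqref{eq:sens} and \eqref{eq:K},
\[
(U_k-\E U_k)/q_s'\prec\delta\theta^{k-1}\|K_0\|_{L^2}\lesssim\theta^k .
\]

\emph{Step 3. The mean.} By stationarity, $\E U_k$ is a function of $z+s$. Taking expectations in \eqref{eq:rec} and using \eqref{eq:split} at frequency zero, we obtain
\[
\E U_k/q_s'-I^{-1}\int q_s'\,\E U_k\,\dd z\prec\theta^k .
\]
It remains to bound the integral. Fix $\chi\in C_c^\infty(\R^D)$ with $\int\chi=1$, and put $\langle F\rangle=\E\int\chi(x')F(x)\mu(\dd x)$. Multiply \eqref{eq:cell} by $w$ and apply $\langle\cdot\rangle$. By stationarity in $x'$, we may replace $\chi(x')$ by $\chi(y')$ in the double integral. Symmetrising, we get
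\[
\partial_s\Big\langle\frac14\int J_\alpha(x-y)\big(U(x)-U(y)\big)^2\mu(\dd y)+V(U)+\frac m2(U-q_s)^2\Big\rangle+m\big\langle(U-q_s)q_s'\big\rangle=0 .
\]
The first bracket does not depend on $s$, by stationarity in $z$. Hence $\langle(U-q_s)q_s'\rangle=0$ in every degree. In degree one this says that the integral vanishes. In degree $k\ge2$ it says that
\[
\int q_s'\,\E U_k\,\dd z=-\E\int\chi\,q_s'U_{k-1}\,\dd\zeta\prec\delta\theta^{k-1}\le\theta^k .
\]
This proves the bound for $\zeta$. The bound for $\zeta^{Q,\tau}$ follows by integrating \eqref{eq:sens} in $\tau$, since $\delta\|K_0\|_{L^\infty}\lesssim\theta$.
\end{proof}

\subsection{Barriers}

Assume the hypotheses of Theorem~\ref{thm:conv}. Choose $0<\kappa\le\min\{\frac1{10},\frac16(1-\gamma/\gamma_d)\}$ and set
\[
m=L^{-2}=\eps^{1-\kappa},\qquad\vartheta=\eps L^2=\eps^\kappa .
\]
As $L\le\eps^{-1/2}$ and $\eps\ge1/n$, we have
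\begin{equation}\label{eq:theta}
\theta\le(n\eps^{1/\gamma_d})^{-1/2}\le n^{-(1-\gamma/\gamma_d)/2}\le\vartheta^3 .
\end{equation}
This is where the value of $\gamma_d$ enters.

\begin{proposition}\label{prop:bar}
Let $\cC=\overline G\times[0,T]$, where $G\subset\T^d$ is a ball of radius less than $1/4$. Let $\varphi$ be smooth near $\cC$, with $\nabla\varphi\ne0$ and $\partial_t\varphi<\cH(x,\nabla\varphi,\nabla^2\varphi)$ on $\cC\cap\{\varphi=0\}$. For $a>0$ let $\cC_n$ be the part of $\cC$ where $\dist(x,\partial G)\le a$ or $t\le2\eps^{1+\kappa}$. Then, w.o.p., every solution of \eqref{eq:flow} with $u\ge1-\eps^3$ on $\cC_n\cap\{\varphi\ge-a\}$ satisfies $u\ge\frac12$ on $\cC\cap\{\varphi\ge a\}$.
\end{proposition}

\begin{proof}
We work in the coordinate $\xi$. Until the last step we assume $\eps\le n^{-1/(d+3)}$.

\emph{Step 1. Localisation.} Near $\{\varphi=0\}$ set $\underline u=q(\varphi/\eps;\nabla\Psi,\nabla\varphi)-\eps^2$, and join this function to $\sign\varphi-\eps^2$ with a fixed cut-off. Then $u>\underline u$ on $\cC_n$, and it suffices to show that $u>\underline u$ on $\cC$.

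Suppose not, and consider a first point of contact. There $\partial_t\underline u+\cF^\eps(\underline u)\ge0$, in microscopic units. Wherever $1-|\underline u+\eps^2|\le\eps^3$, the left-hand side equals $V'(\pm1-\eps^2)+o(\eps^2)<0$. So at the contact point $q'\ge c\eps^3$, and the microscopic distance to $\{\varphi=0\}$ is $O(|\log\eps|)$.

Fix a deterministic net of $\cC\cap\{\varphi=0\}$ with mesh one in microscopic space and time. It has polynomially many points, so we may argue at one of them and take a union bound. Take microscopic coordinates centred at that point, and multiply $\varphi$ by a constant so that $\nabla\varphi=e_d$ there. This does not change $\underline u$. Put $\alpha_0=\alpha(0)$, $q=q(\cdot\,;\alpha_0,e_d)$ and
\[
\cZ=\{|x'|\le L,\ |z|\le Z,\ -L^2\le t\le1\},
\]
where $Z=C|\log\eps|$ is chosen so that $q'(Z)\le\eps^6$. For a suitable net point, the contact point lies in $\cZ$ and has $|x'|\le C|\log\eps|$ and $|t|\le1$. Since it is outside $\cC_n$, the part of $\cZ$ before the contact time lies in $\cC$. All estimates below hold on $\cZ$, enlarged by the range of the kernel.

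Taylor's formula gives
\begin{equation}\label{eq:ulow}
\underline u+\eps^2=q(z+P^0)+O_*(\eps^{1/2})q',\qquad P^0=\eps\big(t\,\partial_t\varphi+\tfrac12x'\cdot\nabla^2\varphi\,x'\big),
\end{equation}
where the macroscopic derivatives of $\varphi$ are taken at the net point. For a small constant $\kappa_1>0$ let
\[
P=P^0+\kappa_1\eps\big(\tfrac12L^2+t-|x'|^2\big).
\]
Let $\cR$ be the function \eqref{eq:R} at $x=0$, for the fields $\alpha(x)$ and $p(x)=e_d+\nabla P$. Put $\bar\cR=I^{-1}\int q'\cR$. By homogeneity $\nabla_p^2\tilde\sigma\,e_d=0$, so only the tangential part of $\nabla^2\varphi$ enters \eqref{eq:mcf2}. Lemma~\ref{lem:var} gives, for small $\kappa_1$,
\begin{equation}\label{eq:strict}
\partial_tP+\bar\cR=\eps(\partial_t\varphi-\cH)+O(\kappa_1\eps)\le-c\eps .
\end{equation}

\emph{Step 2. Bending the front.} By Lemma~\ref{lem:spec} there is a function $\chi(z)$ with $\cL\chi=\bar\cR q'-\cR$ and $\chi/q'\prec\eps$. Multiply $P$ by a cut-off at scale $L$ that equals one for $|x'|\le2L$. Regard $t/L^2$ as a parameter, freeze $\alpha=\alpha_0$, and set
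\[
S_1=P+\frac{\nabla_{p'}q\cdot\nabla P+\chi}{q'},\qquad f=(\cA+m)S_1 .
\]
Differentiating \eqref{eq:prof} in $p'$ gives $\cL\nabla_{p'}q=\int J_\alpha h'q'^+\dd h$. So the terms with $\nabla P$ cancel in $\cL(q'S_1)$, and $f\prec\eps$. On $\cZ$, where $P$ is quadratic,
\begin{equation}\label{eq:LS}
\cL(q'S_1)=\cL\chi-\int J_\alpha\Big[\tfrac12(h\cdot\partial_hp)q'^++(\nabla_pq\cdot\partial_hp)^+\Big]\dd h .
\end{equation}
The integral consists of those terms of $\cR$ in which $\partial_h$ falls on $p$.

Give $S_1$ and $f$ degree one, and define the formal series $S=\sum_{j\ge1}S_j$ by
\begin{equation}\label{eq:S}
\int J_{\alpha_0}(x-y)W(y)\big(S(x)-S(y)\big)\mu(\dd y)+mq'S=q'f,\qquad W(y)=\partial_sU(y;S(y),\alpha_0).
\end{equation}
The coefficient $W_j$ involves only $S_1,\dots,S_j$, while $S_{j+1}$ is determined by $W_1,\dots,W_j$. If $S_i\prec\vartheta^i$ for $i\le j$, then $W_j/q'\prec\vartheta^j$ by Proposition~\ref{prop:cell}. We apply Lemma~\ref{lem:div} inductively, with $H=\eps$ and the degree of the unknown shifted by one. This gives
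\begin{equation}\label{eq:Sj}
S_j\prec\vartheta^j,\qquad\nabla S_j\prec\vartheta^j/L,\qquad\partial_tS_j\prec m\vartheta^j .
\end{equation}

Fix $k_0$ with $\vartheta^{k_0}\le\eps^2$, and let $\bar U$ and $\bar S$ be the sums of the terms of degree at most $k_0$. These are genuine functions, and by Taylor's formula they satisfy \eqref{eq:cell} and \eqref{eq:S} up to errors $O_*(\eps^2)q'$. Our barrier is
\[
B(x,t)=\bar U\big(x;\bar S(x,t),\alpha(x)\big).
\]
From \eqref{eq:theta} and \eqref{eq:Sj},
\begin{equation}\label{eq:Bshape}
B=q(z+P)+O_*(\vartheta^2)q',\qquad\partial_tB=\big(\partial_tP+O_*(\eps\vartheta)\big)q' .
\end{equation}

\emph{Step 3. The residual.} Fix $x$ and let $\hat U=\bar U(\cdot\,;\bar S(x),\alpha(x))$. Then $\hat U(x)=B(x)$, and
\begin{align*}
\cF^\eps(B)(x)=\cF_{\alpha(x)}(\hat U)(x)&+\int J^\eps(x,y)\big(\hat U(y)-B(y)\big)\mu(\dd y)\\
&+\int\big(J^\eps(x,y)-J_{\alpha(x)}(x-y)\big)\big(\hat U(x)-\hat U(y)\big)\mu(\dd y).
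\end{align*}
We evaluate the three terms up to errors $O_*(\eps\vartheta)q'$. The first is negligible by \eqref{eq:cell} and Proposition~\ref{prop:cell}, because $m\theta\le\eps\vartheta^2$.

For the second, note that $\nabla\bar S$, $\alpha(x)-\alpha_0$ and $J^\eps-J_{\alpha_0}$ are $O_*(\eps L)$, and that $(\eps L)^2=\eps\vartheta$. We may therefore replace $J^\eps$ by $J_{\alpha_0}$, and $\hat U(y)-B(y)$ by
\[
\partial_s\bar U(y;\bar S(y),\alpha_0)\big(\bar S(x)-\bar S(y)\big)-\partial_\alpha\bar U(y;\bar S(y),\alpha_0)\cdot\partial_h\alpha,\qquad h=y-x .
\]
By \eqref{eq:S}, the first part contributes $q'(f-m\bar S)=\cL(q'S_1)-mq'(\bar S-S_1)$. The last term here is negligible, since $m\vartheta^2=\eps\vartheta$.

The second part, and the third term of the decomposition, already carry a factor $\eps$. In them we may replace $\mu$ by Lebesgue measure and the front by $q$, at relative cost $O_*(\delta+\theta+\vartheta)$. By \eqref{eq:Jeps} they become
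\[
-\int J_\alpha(\partial_\alpha q\cdot\partial_h\alpha)^+\dd h+\frac12\int(\partial_hJ_\alpha)(q-q^+)\,\dd h ,
\]
which are the terms of $\cR$ in which $\partial_h$ falls on $\alpha$. Together with \eqref{eq:LS}, the total is $\cR+\cL\chi=\bar\cR q'$. By \eqref{eq:strict} and \eqref{eq:Bshape},
\begin{equation}\label{eq:sub}
\partial_tB+\cF^\eps(B)\le-c\eps q'\quad\text{on }\cZ .
\end{equation}

\emph{Step 4. Contradiction.} Let $\beta=\eps^2+\eps^5$. The difference $V'(B-\beta)-V'(B)$ is negative where $|q|$ is close to $1$, and is at most $C\beta q'$ elsewhere. So $B-\beta$ is a subsolution on $\cZ$.

Compare \eqref{eq:ulow} with \eqref{eq:Bshape}. Where $|x'|\ge L$ or $t=-L^2$, we have $P-P^0\le-\kappa_1\vartheta/4$, and hence $B-\beta\le\underline u$. Where $|z|\ge Z$, the same holds because $q'\le C\eps^6$. Since $\underline u\le u$ up to the contact time, the comparison principle gives $u\ge B-\beta$ at the contact point. There, however, $P-P^0\ge\kappa_1\vartheta/4$, so that
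\[
B-\beta-\underline u\ge c\vartheta\eps^3-\eps^5>0 .
\]
This is a contradiction.

\emph{Step 5. Large $\eps$.} If $\eps>n^{-1/(d+3)}$, construct $B$ with $\zeta=0$, so that the bounds above are deterministic. The noise adds $\int J^\eps(x,y)(B(x)-B(y))\zeta(\dd y)$ to the residual. Since $\delta\le n^{-c}\eps^{5/4}$, \eqref{eq:noise} shows that this is $O_*(\eps^{5/4})q'$. Thus \eqref{eq:sub} holds w.o.p., and we conclude as before.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

Almost surely, Lemma~\ref{lem:gen} and Proposition~\ref{prop:bar} hold for all large $n$ for each choice of rational balls, rational constants and polynomials with rational coefficients. The conditions used below are stable under small $C^2$ perturbations, so this countable family suffices. Both results concern all solutions, and can thus be applied after any shift in time.

Let $\Omega\subset\T^d\times[0,\infty)$ be the set of points having a neighbourhood on which $u_n$ is bounded below by a positive constant for all large $n$. It is relatively open. By Lemma~\ref{lem:gen}, $u_n\ge1-\eps^3$ eventually on each compact subset of $\Omega\cap\{t>0\}$.

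\emph{Step 1. Balls.} Suppose that $u_n(\cdot,t_1)\ge a>0$ on $B(x_0,2r)$ for large $n$, with $r$ small. For a large constant $C_0$, independent of $r$, the function $r^2-C_0t-|x-x_0|^2$ satisfies the hypotheses of Proposition~\ref{prop:bar} for $t\le r^2/(2C_0)$. Apply Lemma~\ref{lem:gen}, and then the proposition starting at time $t_1+C\eps^2|\log\eps|$. We find that $u_n$ is eventually bounded below by a positive constant on $B(x_0,r/2)\times[t_1,t_1+r^2/(2C_0)]$. In particular, by (D), $\Omega$ contains $\{\phi_0>0\}\times\{0\}$.

\emph{Step 2. The function $\mathbf 1_\Omega$ is a supersolution.} Let $\mathbf 1_\Omega-\varphi$ have a strict local minimum at $(x_0,t_0)$, with $t_0>0$. If this point is in $\Omega$, then $\mathbf 1_\Omega$ is locally constant and there is nothing to prove. Otherwise normalise $\varphi(x_0,t_0)=0$. Then every other nearby point with $\varphi\ge0$ lies in $\Omega$.

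Suppose that $\nabla\varphi\ne0$ and $\partial_t\varphi<\cH$ at $(x_0,t_0)$. Take a small cylinder centred at this point. For small $a$, the points of $\{\varphi\ge-3a\}$ within distance $a$ of its boundary form a compact subset of $\Omega$. Proposition~\ref{prop:bar}, applied to $\varphi+2a$, shows that $(x_0,t_0)\in\Omega$, a contradiction.

Suppose that $\nabla\varphi=0$, $\nabla^2\varphi=0$ and $\partial_t\varphi<0$ at $(x_0,t_0)$. For small $r$ we then have $\varphi>0$ on $\overline B(x_0,2r)$ at time $t_0-r^2/(4C_0)$. By Step 1, again $(x_0,t_0)\in\Omega$, a contradiction.

\emph{Step 3. Conclusion.} By Section~\ref{sec:ls}, $\mathbf 1_\Omega\ge\min\{\phi^+,1\}$, where $\phi^+=\max\{\phi,0\}$. Hence $\{\phi>0\}\subset\Omega$. The statement for the phase $-1$ follows on replacing $u_n$ and $\phi$ by $-u_n$ and $-\phi$. \qed

\section{Pinning in the Plane}\label{sec:pin}

Assume the hypotheses of Theorem~\ref{thm:pin}. Microscopic coordinates are now written $x=(x_1,z)$, and $J^\eps(x,y)=J(x-y)$. Let
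\[
\ell=\delta^{-1/5},\qquad\Lambda=\ell\lceil\delta^{-2/3}/\ell\rceil,\qquad A=\delta^{-\kappa}.
\]
The quantity $\eps\Lambda^2$ is comparable to $(n\eps^{7/2})^{2/3}\le n^{-c}$. So we can fix $0<\kappa<\frac1{100}$ such that $\eps A^2\Lambda^2\to0$. We shall construct stationary barriers of length comparable to $A\Lambda$ that bend much more than any macroscopic circle.

\subsection{Reduction to a differential equation}

Put $g(z)=\frac12\int J(h)h_1^2q'(z+h_2)\dd h$ and $\mathsf d=I^{-1}\int gq'>0$. As $g$ and $q'$ are even, Lemma~\ref{lem:spec} provides functions $\chi_0(z)$ and $\chi_1(z)$, with $\chi_i/q'\prec1$, such that
\[
\cL\chi_0=g',\qquad\cL\chi_1=g-\mathsf dq' .
\]
The force of the noise on the flat front is $\cN(x;s)=\int J(x-y)(q_s(x)-q_s(y))\zeta(\dd y)$. Let $\cN_i$ be the contribution of the strip $\Sigma_i=\{(i+2)\ell\le y_1<(i+3)\ell\}$. Take an even smooth probability density $\omega$ supported in $[-1,1]$, let $\omega_\ell=\ell^{-1}\omega(\cdot/\ell)$, and set
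\[
\Xi_i(\cdot\,;s)=\frac1{\mathsf dI}\,\omega_\ell*\int q_s'\,\cN_i\,\dd z,\qquad\Xi=\sum_{i\in\mathbb Z}\Xi_i .
\]
The $\Xi_i$ are independent and centred, and $\Xi_i(\cdot\,;s)$ is supported in $[i\ell,(i+5)\ell]$. By Rosenthal's inequality,
\begin{equation}\label{eq:Xi}
\|\partial_1^a\partial_s^b\Xi_i\|_{L^r(\bbP)}\le C\delta\ell^{-1/2-a}.
\end{equation}
Given a control $v$, define $S$ on $[0,\infty)$, one interval of length $\ell$ after another, by
\begin{equation}\label{eq:ode}
S''(x_1)=\sum_{i\ge0}\Xi_i\big(x_1;S(i\ell)\big)+v(x_1),\qquad S(0)=-A^{3/2},\quad S'(0)=A/\Lambda .
\end{equation}

\begin{lemma}\label{lem:red}
W.o.p.\ the following holds. Suppose that $v\ge c_0\Lambda^{-2}$, that $v$ and its derivatives are $O(\Lambda^{-2})$, and that $|S'|\le CA/\Lambda$ on an interval $[0,CA\Lambda]$. Then there is a function $B$ with values in $[-1,1]$, equal to $\pm1$ where $\pm(z+S)\ge C\log n$, such that $\cF^\eps(B-\beta)<0$ for $x_1$ in this interval at distance at least $6\ell$ from its ends. Here $\beta=c_1\Lambda^{-2}$, with $c_1>0$ depending only on $c_0$, $J$ and $V$.
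\end{lemma}

\begin{proof}
\emph{Step 1. The corrector.} For each $s$ we solve $\cL\psi=\mathsf dq_s'\Xi-\cN$, with $\cL$ linearised at $q_s$. Let $\Pi_0=e_0\otimes e_0^*$. The map $\cN\mapsto\psi$ has symbol $\cL(k)^{-1}(\hat\omega(\ell k)\Pi_0-1)$, whose singular part is
\[
\frac{e_k}{\lambda(k)}\Big[(\hat\omega(\ell k)-1)\,e_k^*\Pi_0+e_k^*(\Pi_0-1)\Big].
\]
Since $J$ is radial, $\lambda$, $e_k$ and $e_k^*$ are even in $k$. Hence $\lambda(k)/k^2$ is smooth and positive, and $e_k^*(\Pi_0-1)=O(k^2)$. The singular part therefore has type $0$ in the sense of the proof of Lemma~\ref{lem:res}, with $L=\ell$. The contributions of different unit cubes to $\psi$ are independent and centred. As in Step 2 of Proposition~\ref{prop:cell}, we obtain
\[
\psi/q_s'\prec\delta\|K_0\|_{L^2}\lesssim\delta\ell^{3/2}=\delta^{7/10}.
\]
By stationarity and a union bound, this estimate and \eqref{eq:Xi} hold in the $O_*$ sense for all $|s|\le n$ and $|z+s|\le C\log n$.

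\emph{Step 2. The residual.} We have $|S'|\le C\delta^{2/3-\kappa}$. Also $S''$ and $S'''$ are $O_*(\delta^{11/10})$. By \eqref{eq:Xi}, $S''''$ is $O_*(\delta^{3/2})+O(|v''|)$; we shall use controls that vary on the scale $\Lambda$, and we include the bound $|v''|\le C\Lambda^{-4}$ in the meaning of the hypothesis on the derivatives of $v$. Put
\[
B=q(z+S)+S'^2\chi_0(z+S)+S''\chi_1(z+S)+\psi(x;S).
\]
Expand $S(x_1+h_1)$ and $S''(x_1+h_1)$ in powers of $h_1$, and note that terms odd in $h_1$ integrate to zero against $J$. The four summands of $B$ contribute
\[
-S''g-S'^2g'+\cN,\qquad S'^2g',\qquad S''(g-\mathsf dq'),\qquad\mathsf dq'\Xi-\cN
\]
to $\cF^\eps(B)$, with all functions of $z$ evaluated at $z+S$. By Taylor's formula and \eqref{eq:noise}, the error is bounded, in the $O_*$ sense, by
\[
|S''''|+|S'|^3+\delta^{7/10}|S'|+(\delta^{7/10})^2 .
\]
Indeed, every other term is a product of one of $\delta$, $S''$, $S'''$, $S'^2$ with a factor of size at most $\delta^{2/3-\kappa}$. The largest term is $\delta^{41/30-\kappa}$, so the error is $o(\delta^{4/3})$. Next, for $x_1\ge5\ell$, the difference between $\Xi(x_1;S(x_1))$ and the sum in \eqref{eq:ode} is $O_*(\delta\ell^{1/2}\sup|S'|)=o(\delta^{4/3})$. Hence
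\[
\cF^\eps(B)=\mathsf dq'\,(\Xi-S'')+o(\Lambda^{-2})=-\mathsf dq'v+o(\Lambda^{-2}).
\]

\emph{Step 3. Truncation.} Replace $B$ by $\pm1$ where $\pm(z+S)\ge C\log n$. For large $C$ the last identity persists, since both $q'$ and $1-|B|$ are $O(\delta^2)$ near that region. Elsewhere the three corrections are $o(q')$, so $|B|\le1$ by Lemma~\ref{lem:prof}. Finally,
\[
\cF^\eps(B-\beta)\le-\Lambda^{-2}\big(\mathsf dc_0q'+c_1V''(q)+o(1)\big),
\]
and the right-hand side is negative if $c_1$ is small.
\end{proof}

\subsection{The choice of the control}

A non-negative control can only increase $S''$. Nevertheless, by looking ahead, we can use it to make $S$ bend downwards.

\begin{lemma}\label{lem:ctrl}
There are constants $c_0,C>0$ and $0<a_0<a_1<a_2$ such that, w.o.p., some control with $v\ge c_0\Lambda^{-2}$ and $|v^{(j)}|\le C_j\Lambda^{-2-j}$ has the following properties. On $[0,a_2A\Lambda]$ we have $|S'|\le CA/\Lambda$. On $[a_0A\Lambda,a_1A\Lambda]$ we have $S\ge A^{3/2}$. Within distance $7\ell$ of $0$ and of $a_2A\Lambda$ we have $S\le-\frac12A^{3/2}$.
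\end{lemma}

\begin{proof}
\emph{Step 1. Martingale structure.} Let $e(z)=\frac12\int J(h)(q(z+h_2)-q(z))^2\dd h+V(q(z))$. By \eqref{eq:prof}, $e'=\int J(q^+-q)q'^+\dd h$, and therefore
\[
X_i(s):=\int\Xi_i(x_1;s)\,\dd x_1=\frac1{\mathsf dI}\int_{\Sigma_i}e'(y_2+s)\,\zeta(\dd y).
\]
The function $e$ is positive and decays at infinity, so $e'$ is a non-zero element of $L^2$. Its translates by $s$ and $s'$ are at distance at least $c$ when $|s-s'|\ge1$. Since $\delta^2\Lambda^3\to1$,
\begin{equation}\label{eq:X}
\|\Lambda X_i(s)\|_{L^r(\bbP)}\le C_r(\ell/\Lambda)^{1/2},\qquad\E\big|\Lambda X_i(s)-\Lambda X_i(s')\big|^2\ge c\,\ell/\Lambda\quad\text{if }|s-s'|\ge1 .
\end{equation}
Define the discrete slope
\[
\pi_i=A+\Lambda\sum_{0\le j<i}X_j(S(j\ell))+\Lambda\int_0^{i\ell}v .
\]
On $[i\ell,(i+1)\ell]$, $\Lambda S'$ differs from $\pi_i$ by $O(\ell/\Lambda)$ and at most six partial integrals of the $\Lambda\Xi_j$, each of order $(\ell/\Lambda)^{1/2}$. If $v$ is prescribed, then $S(i\ell)$ depends only on the strips with index less than $i$, so the sum in $\pi_i$ is a martingale.

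\emph{Step 2. Two continuations.} Divide the axis into blocks of length $T\Lambda$, where $T$ is a large integer, and assign the strip $\Sigma_i$ to the block containing $[i\ell,(i+1)\ell)$. Consider one block, and condition on the strips of all earlier blocks. Let $t\in[0,T]$ be the position in the block, in units of $\Lambda$. Fix a smooth probability density $\varpi$ supported in $(0,1)$. We compare the controls
\[
v^0=c_0\Lambda^{-2},\qquad v^1=\big(c_0+\eta_0\varpi(t)\big)\Lambda^{-2}.
\]
Let $Y=\pi^1-\pi^0$ and $\Delta=S^1-S^0$ be the differences between the two continuations. Then $Y(t)=\eta_0\int_0^t\varpi+M(t)$, where $M$ is a martingale indexed by the strips. By \eqref{eq:X} and Burkholder's inequality, $\E M(t)^4\le Ct^2$. By Step 1 and \eqref{eq:Xi}, $\sup_t|\Delta(t)-\int_0^tY|\to0$ in probability. These statements are uniform in the past and in $c_0$.

Choose $\eta_0$, independently of $T$, so large that $\bbP(\Delta(1)\ge3)\ge0.9$ for large $n$. We claim that, for large $T$ and then large $n$,
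\begin{equation}\label{eq:gain}
\E\,Y(T)_->\frac1{10T},
\end{equation}
where $Y_-$ is the negative part. Suppose not. On $[1,T]$ the process $Y$ is a martingale, so Doob's inequality gives $\bbP(\min_{[1,T]}Y<-1/T)\le0.1$. Hence, with probability at least $0.7$, we have $\Delta\ge1$ throughout $[1,T]$. By \eqref{eq:X}, this implies $\E M(T)^2\ge c(T-1)$. Together with the fourth moment bound, we get $\E|M(T)|\ge c\sqrt T$. But then
\[
\E\,Y(T)_-=\tfrac12\big(\E|Y(T)|-\eta_0\big)\ge c\sqrt T-\eta_0>1
\]
for large $T$, a contradiction. This proves \eqref{eq:gain}.

\emph{Step 3. Selection.} Put $c_0=1/(20T^2)$. In each block, keep the continuation with the smaller final value of $\pi$. This choice depends only on the strips of that block and of earlier ones. The final value is $\pi^0-Y(T)_-$, so by \eqref{eq:gain} the increment of $\pi$ over the block has conditional mean
\[
c_0T-\E\,Y(T)_-\in\Big[-C,-\frac1{20T}\Big].
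\]
The oscillation of $\pi$ over a block has bounded conditional moments of all orders. Since $A$ is at least a power of $n$, Burkholder's inequality shows that, w.o.p., the martingale part stays below $A^{3/4}$ over any fixed multiple of $A$ blocks. With $t=x_1/\Lambda$ we obtain
\[
A-Ct-2A^{3/4}\le\Lambda S'\le A-ct+2A^{3/4}.
\]
Now integrate from $S(0)=-A^{3/2}$, taking $a_1$ small, $a_0=a_1/2$ and $a_2$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pin}}

Let $G$ be a small disc with rational centre and radius whose closure lies in $\{\phi_0>0\}$. Take a net of $\partial G$ with microscopic mesh one. At each point of the net choose microscopic coordinates in which that point is $(\frac12(a_0+a_1)A\Lambda,0)$ and $z$ points into $G$. Since $\eps A^2\Lambda^2\to0$, the circle $\partial G$ stays within distance one of $\{z=0\}$ in the box
\[
0\le x_1\le a_2A\Lambda,\qquad|z|\le CA^2 .
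\]
Here $C$ is chosen so that $|S|\le CA^2/2$. By Lemmas~\ref{lem:red} and~\ref{lem:ctrl} and a union bound, w.o.p.\ every box carries a function $B_j$ as in Lemma~\ref{lem:red}.

Let $B_*$ equal $1$ in $G$ and $-1$ outside. The functions $B_j$ have two further properties.
\begin{itemize}
\item[(a)] $B_j\le B_*$ within distance $6\ell$ of the lateral sides of its box, and within the range of $J$ of the top and bottom. Indeed, near the lateral sides $B_j=-1$ unless $z\ge\frac14A^{3/2}$, and such points lie in $G$.
\item[(b)] Each vertex of $G$ with a neighbour outside $G$ lies in the middle of some box, where $S\ge A^{3/2}$ and hence $B_j=1$.
\end{itemize}
Define $\underline B=\max\{B_*,\max_jB_j\}-\beta$, where each $B_j$ is taken only on its own box. We claim that $\cF^\eps(\underline B)\le0$ at every vertex.

If the maximum is attained by some $B_j$ away from the boundary layer in (a), then $\cF^\eps(\underline B)\le\cF^\eps(B_j-\beta)<0$. Otherwise it is attained by $B_*$. If the vertex is outside $G$, then $\underline B$ takes its minimum value there, and $\cF^\eps(\underline B)\le V'(-1-\beta)<0$. If it is in $G$, then by (b) so are all its neighbours, and $\cF^\eps(\underline B)=V'(1-\beta)<0$. This proves the claim.

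We have $\underline B\le1-\beta$ everywhere, and $\underline B<-1$ outside a neighbourhood of $G$ of vanishing macroscopic width. By (D) and Lemma~\ref{lem:gen}, $u_n\ge\underline B$ at time $C\eps^2|\log\eps|$. By comparison this holds at all later times, so that $u_n\ge1-\beta$ on $G$ from then on. A compact subset of $\{\phi_0>0\}$ is covered by finitely many such discs, and the phase $-1$ is symmetric. The Borel--Cantelli lemma completes the proof. \qed

\begin{thebibliography}{99}
\small
\bibitem{AB} G. Alberti and G. Bellettini, \emph{A nonlocal anisotropic model for phase transitions. I. The optimal profile problem}, Math. Ann. 310 (1998).
\bibitem{AB2} G. Alberti and G. Bellettini, \emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies}, European J. Appl. Math. 9 (1998).
\bibitem{BG} G. Barles and C. Georgelin, \emph{A simple proof of convergence for an approximation scheme for computing motions by mean curvature}, SIAM J. Numer. Anal. 32 (1995).
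\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993).
\bibitem{BS} G. Barles and P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal. 141 (1998).
\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren and X. Wang, \emph{Traveling waves in a convolution model for phase transitions}, Arch. Rational Mech. Anal. 138 (1997).
\bibitem{BBP} G. Bellettini, P. Butt\`a and E. Presutti, \emph{Sharp interface limits for non-local anisotropic interactions}, Arch. Rational Mech. Anal. 159 (2001).
\bibitem{BF} A. L. Bertozzi and A. Flenner, \emph{Diffuse interface models on graphs for classification of high dimensional data}, Multiscale Model. Simul. 10 (2012).
\bibitem{Chen} X. Chen, \emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations}, Adv. Differential Equations 2 (1997).
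\bibitem{CT} R. Cristoferi and M. Thorpe, \emph{Large data limit for a phase transition model with the $p$-Laplacian on point clouds}, arXiv:1802.08703.
\bibitem{DOPT} A. De Masi, E. Orlandi, E. Presutti and L. Triolo, \emph{Glauber evolution with Kac potentials. I}, Nonlinearity 7 (1994).
\bibitem{DDS} N. Dirr, P. W. Dondl and M. Scheutzow, \emph{Pinning of interfaces in random media}, Interfaces Free Bound. 13 (2011).
\bibitem{DJS} P. Dondl, M. Jesenko and M. Scheutzow, \emph{Pinning of interfaces in a random medium with zero mean}, arXiv:2002.00800.
\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).
\bibitem{FM} W. M. Feldman and P. S. Morfe, \emph{The occurrence of surface tension gradient discontinuities and zero mobility for Allen--Cahn and curvature flows in periodic media}, arXiv:2108.00558.
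\bibitem{FI} J. Fischer and J. Ingmanns, \emph{A sufficient criterion for ballistic behavior of forced geometric motions in random environments}, arXiv:2611.32724.
\bibitem{GMS} L. Ganedi, A. Marveggio and K. Stinson, \emph{Convergence of a heterogeneous Allen--Cahn equation to weighted mean curvature flow}, arXiv:2412.02567.
\bibitem{GTS} N. Garc\'ia Trillos and D. Slep\v cev, \emph{Continuum limit of total variation on point clouds}, Arch. Rational Mech. Anal. 220 (2016).
\bibitem{GGOB} Y. van Gennip, N. Guillen, B. Osting and A. L. Bertozzi, \emph{Mean curvature, threshold dynamics, and phase field theory on finite graphs}, Milan J. Math. 82 (2014).
\bibitem{Giga} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.
\bibitem{GGO} Y. Giga, Y. van Gennip and J. Okamoto, \emph{Graph gradient flows: from discrete to continuum}, arXiv:2211.03384.
\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991).
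\bibitem{GO} A. Gloria and F. Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011).
\bibitem{HAL} M. Hein, J.-Y. Audibert and U. von Luxburg, \emph{Graph Laplacians and their convergence on random neighborhood graphs}, J. Mach. Learn. Res. 8 (2007).
\bibitem{KS} M. A. Katsoulakis and P. E. Souganidis, \emph{Stochastic Ising models and anisotropic front propagation}, J. Stat. Phys. 87 (1997).
\bibitem{LO} A. I. Larkin and Yu. N. Ovchinnikov, \emph{Pinning in type II superconductors}, J. Low Temp. Phys. 34 (1979).
\bibitem{LL} T. Laux and J. Lelmi, \emph{Large data limit of the MBO scheme for data clustering: convergence of the dynamics}, arXiv:2209.05837.
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, \emph{A diagram-free approach to the stochastic estimates in regularity structures}, Invent. Math. 237 (2024).
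\bibitem{ZSD} E. J. Zhang, J. Scott and Q. Du, \emph{Graphon limits of graph reaction--diffusion equations}, arXiv:2604.20984.
\end{thebibliography}

\end{document}
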